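\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Exc}{E_{\rm xc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title{On the continuity of the exact exchange-correlation functional}
\author{Claude}
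\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact exchange-correlation energy of Kohn--Sham theory is defined through the difference of two constrained minima, each of which is discontinuous at every density in $L^1\cap L^3$. We prove that it is nevertheless continuous along every sequence of $N$-electron densities that converges in $L^1$ with bounded von Weizs\"acker energy. Equivalently, it is weakly sequentially continuous as a function of $\sqrt\rho\in H^1(\R^3)$. No positivity, smoothness or $v$-representability is assumed. The reason is that the two minima have the same discontinuous part, namely the von Weizs\"acker energy. The proof moves a state onto a new density and then repairs the constraint exactly, using a small reservoir. Examples show that the energy bound cannot be removed, and that the Kohn--Sham kinetic energy is not H\"older continuous even for the norm of $H^1$.
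\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$. The densities of $N$ electrons with finite kinetic energy form the set
\[
\cR_N:=\Big\{\rho\geq0:\ \sqrt\rho\in H^1(\R^3),\ \int\rho=N\Big\},
\]
and each of them is the density of a Slater determinant \cite{Har81,Lie83}. Write $W:=\sum_{i<j}|x_i-x_j|^{-1}$. For $\rho\in\cR_N$, the Levy--Lieb functional \cite{Lev79,Lie83} and the Kohn--Sham kinetic energy \cite{KS65} are
\[
F(\rho):=\inf_{\Psi}\int\big(|\nabla\Psi|^2+W|\Psi|^2\big),\qquad
T_S(\rho):=\inf_{\phi}\sum_{j=1}^N\int|\nabla\phi_j|^2 .
\]
The first infimum runs over antisymmetric spin-$\frac12$ wave functions with density $\rho$. The second runs over orthonormal $\phi_1,\dots,\phi_N\in H^1(\R^3;\C^2)$ with $\sum_j|\phi_j|^2=\rho$. The exact exchange-correlation functional is
\[
\Exc(\rho):=F(\rho)-T_S(\rho)-J(\rho),\qquad J(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
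\]
It is the only term of the Kohn--Sham energy that is not explicit, and hence the object that the approximations of density functional theory try to reproduce.

This paper addresses the question whether $\Exc$ is continuous. Both $F$ and $T_S$ dominate the von Weizs\"acker energy
\[
T_W(\rho):=\int|\nabla\sqrt\rho|^2,
\]
see \cite{HO77}. Small and fast oscillations make $T_W$ arbitrarily large, so $F$ and $T_S$ are discontinuous at every density in Lieb's space $L^1\cap L^3$, cf.~\cite{Lam07,KETH14}. They are lower semicontinuous, but this says nothing about their difference. Lewin, Lieb and Seiringer \cite[Section~2.4]{LLS23} point out that $\Exc$ is accessible, a priori, only through these two terms. We know of no earlier continuity or semicontinuity result for $\Exc$ on $\cR_N$. We show that the discontinuities of the two terms cancel as long as the kinetic energy stays bounded.

\subsection{Main result}

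We consider the following mode of convergence.

\begin{assumption}\label{ass}
The densities $\rho_n,\rho\in\cR_N$ satisfy $\rho_n\to\rho$ in $L^1(\R^3)$ and $\sup_nT_W(\rho_n)<\infty$.
\end{assumption}

Since all the densities have the same mass, Assumption~\ref{ass} is equivalent to the weak convergence $\sqrt{\rho_n}\rightharpoonup\sqrt\rho$ in $H^1(\R^3)$. It allows a fixed amount of kinetic energy to be lost through oscillation or concentration. The densities may vanish on arbitrary sets, and their supports need not be comparable.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Then
\begin{enumerate}
\item\label{it:main-G} $(F-T_W)(\rho_n)\to(F-T_W)(\rho)$ and $(T_S-T_W)(\rho_n)\to(T_S-T_W)(\rho)$,
\item\label{it:main-xc} $\Exc(\rho_n)\to\Exc(\rho)$.
\end{enumerate}
\end{theorem}

We record three consequences. The first gives the exact size of the jumps of $F$ and $T_S$. The second says that the exact functional can be approximated uniformly from finitely many linear measurements of the density. The third concerns the exact Kohn--Sham problem in a finite basis.

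\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item\label{it:cor-jump} Let $\mathcal F$ be $F$ or $T_S$. Under Assumption~\ref{ass},
\[
\mathcal F(\rho_n)-\mathcal F(\rho)=\|\nabla\sqrt{\rho_n}-\nabla\sqrt\rho\|_2^2+o(1).
\]
A sequence converging in $L^1$ within $\cR_N$ satisfies $\mathcal F(\rho_n)\to\mathcal F(\rho)$ if and only if $\sqrt{\rho_n}\to\sqrt\rho$ in $H^1$.
\item\label{it:cor-approx} For all $K,\eps>0$ there are real $\varphi_1,\dots,\varphi_k\in C_c^\infty(\R^3)$ and a polynomial $\mathsf p$ such that
\[
\Big|\Exc(\rho)-\mathsf p\Big(\int\varphi_1\rho,\dots,\int\varphi_k\rho\Big)\Big|\leq\eps
\]
for every $\rho\in\cR_N$ with $T_W(\rho)+\int|x|\rho\leq K$.
\item\label{it:cor-basis} Let $V\in L^{3/2}+L^\infty$ be real. Let $(\mathcal X_k)$ be increasing finite-dimensional subspaces of $H^1(\R^3;\C^2)$, of dimension at least $N$, with dense union. The energy
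\[
\sum_j\int|\nabla\phi_j|^2+\int V\rho_\phi+J(\rho_\phi)+\Exc(\rho_\phi),\qquad\rho_\phi:=\sum_j|\phi_j|^2,
\]
attains its minimum over orthonormal $N$-tuples in $\mathcal X_k$. These minima converge to the $N$-electron ground state energy in the potential $V$.
\end{enumerate}
\end{corollary}

The bound on $T_W$ cannot be removed from Assumption~\ref{ass}. In Example~\ref{ex:wall}, $\Exc$ is discontinuous at a Gaussian density along a sequence that converges in every $L^p$, $1\le p<\infty$. Theorem~\ref{thm:main} is qualitative, and we do not determine a modulus of continuity. Example~\ref{ex:holder} shows that no H\"older estimate holds in part~\ref{it:main-G}, even in terms of $\|\sqrt{\rho_n}-\sqrt\rho\|_{H^1}$.

\subsection{Main steps in the proof of Theorem~\ref{thm:main}}

We adapt the method that Mattesini and Wiesel \cite{MW26} developed for martingale optimal transport. They move an optimizer onto the new marginals by the shadow construction of \cite{EN22}, and show that the constraint is then violated only slightly. They restore it exactly by mixing in a small multiple of a reference coupling, which provides room for a correction.

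To bring our problem into this form, let $\mu:=\rho\,dx/N$ and factor a wave function as $\Psi=\Phi\prod_i\sqrt{\rho(x_i)/N}$. Its kinetic energy is then
\[
T_W(\rho)+\int|\nabla\Phi|^2\,d\mu^{\otimes N},
\]
and the density constraint says that $|\Phi|^2\mu^{\otimes N}$ has all marginals equal to $\mu$. Thus $F-T_W$ is the value of a multi-marginal transport problem in which no derivative of $\rho$ appears. Its lower semicontinuity follows from a compactness argument, see Corollary~\ref{cor:lsc}.

For the upper bound we must construct states with density exactly $\rho_n$. We first replace $\Phi$ by a Lipschitz function, which can be integrated against $\mu_n^{\otimes N}$, and we damp it where its marginal is too large. The result plays the role of the shadow, see Proposition~\ref{prop:shadow}. We then hold back a small fraction $\delta$ of its mass. This makes the missing density at least $\delta\rho_n$, so that it can be carried by a determinant of small energy, see Lemma~\ref{lem:reservoir}. In \cite{MW26} the existence of the reservoir is an assumption, whereas here it is built from $\rho_n$.

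Two further difficulties have no counterpart for couplings. First, wave functions interfere, so the shadow and the reservoir cannot simply be added. We place the reservoir in a generic spin direction and renormalize pointwise, see Lemma~\ref{lem:glue}. Second, the orbitals in $T_S$ must remain orthonormal. We restore this by pointwise rotations. This step can fail when the orbitals split into groups with disjoint supports, and we remove such splittings beforehand by a second small mixing, see Lemmas~\ref{lem:gram} and~\ref{lem:connect}.

\subsection{Related literature}

Lower semicontinuity results for the universal functionals go back to \cite{Lie83}; see \cite{Lam14,LLS23,BHFPL26} for other topologies. Continuity or differentiability has been obtained after changing the problem, by coarse-graining \cite{Lam10} or by Moreau--Yosida regularization \cite{KETH14}. It is also known for the mixed-state functional at strictly positive densities on the one-dimensional torus \cite{SPRLG24}. The set of wave functions with a given regular, positive density on a torus is studied in \cite{CDG26} by means of the implicit function theorem.

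The closest earlier work is that of Bindini and De Pascale \cite{BDP19}, who lift strongly convergent sequences $\sqrt{\rho_n}$ to $H^1$-convergent wave functions when the limit is a real, symmetric, spinless wave function. They too remove excess mass by a multiplier and then add the missing mass back. Marginal-preserving corrections also appear in \cite{CFK18}. These results do not give Theorem~\ref{thm:main}. Under Assumption~\ref{ass} an $H^1$-convergent lifting need not exist, and $T_S$ requires determinants.

Several tools below are classical. Separating $T_W$ by means of a conditional amplitude goes back to \cite{Hun75,LPS84}. Lemma~\ref{lem:smooth} is a version of a known density theorem for weighted Sobolev spaces \cite{CF96}, which we prove by the commutator argument of \cite{DL89}. The reservoir is the determinant of \cite{Har81,Lie83}. Averaging over the center of a radial projection is taken from the theory of Sobolev maps, see \cite{HL87}.

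\section{Preliminaries}

\subsection{Notation}

In Sections 2--4 we allow $N\geq1$ particles with $q\geq2$ internal states, and we put $E:=(\C^q)^{\otimes N}$. Points of $\R^{3N}$ are written $X=(x_1,\dots,x_N)=(x,X')$, and $x^1$ is the first coordinate of $x\in\R^3$. The bracket $\langle\cdot,\cdot\rangle$ always denotes the \emph{real part} of the Hermitian product. Unless stated otherwise, $C$ denotes a constant depending only on $N$ and $q$.

A map $\R^{3N}\to E$ is antisymmetric if it changes sign when two variables and the corresponding tensor factors are exchanged. A \emph{wave function} is an antisymmetric $\Psi\in H^1(\R^{3N};E)$ with $\|\Psi\|_2=1$. Its density $\rho(x)=N\int|\Psi(x,X')|^2dX'$ belongs to $\cR_N$ by \cite{HO77}. To $\rho\in\cR_N$ we associate
\[
u:=\sqrt{\rho/N},\qquad\mu:=u^2\,dx,\qquad U(X):=\prod_{i=1}^Nu(x_i),
\]
and $u_n,\mu_n,U_n$ are associated to $\rho_n$ in the same way. Under Assumption~\ref{ass} we have $u_n\to u$ and $U_n\to U$ in $L^2$, because $|u_n-u|^2\leq|u_n^2-u^2|$. For a wave function $\Psi$ with density $\rho$ we define $D\Psi=(D_1\Psi,\dots,D_N\Psi)$ by
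\[
D_i\Psi:=\nabla_i\Psi-\frac{\nabla u(x_i)}{u(x_i)}\,\Psi ,
\]
where $\nabla u/u:=0$ on $\{u=0\}$. The operator $D$ always refers to the density of the function it acts on. We often use that the gradient of a Sobolev function vanishes a.e.\ on its zero set.

We encode $N$ orbitals in $H^1(\R^3;\C^2)$ as the rows of the $N\times2$ matrix $f:=N^{-1/2}(\phi_1,\dots,\phi_N)^\top$. If $\sum_j|\phi_j|^2=\rho$, then $|f|=u$, so $f$ is a wave function of \emph{one} particle with $2N$ internal states. The orbitals are orthonormal if and only if
\[
\cG(f):=\int f(x)f(x)^*\,dx=I/N .
\]
In this case we call $f$ a \emph{frame}.

\subsection{Basic facts on wave functions}

\begin{lemma}\label{lem:split}
Let $\Psi$ be a wave function with density $\rho$.
\begin{enumerate}
\item\label{it:orth} For a.e.\ $x$ we have $\int\langle\Psi(x,X'),D_1\Psi(x,X')\rangle\,dX'=0$.
\item\label{it:pyth} $\|\nabla\Psi\|_2^2=T_W(\rho)+\|D\Psi\|_2^2$.
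\item\label{it:ac} If $0\leq h_n\leq1$ and $\int h_n|\Psi|^2\to0$, then $\int h_n|D\Psi|^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $u^2=\int|\Psi|^2dX'$ gives $u\nabla u=\int\langle\Psi,\nabla_1\Psi\rangle\,dX'$, which is \ref{it:orth}. Hence the two terms in $\nabla_1\Psi=D_1\Psi+(\nabla u/u)\Psi$ are orthogonal, and $\|\nabla_1\Psi\|_2^2=\|D_1\Psi\|_2^2+\|\nabla u\|_2^2$. Summing over the particles gives \ref{it:pyth}. Finally, $D\Psi=0$ a.e.\ on $\{\Psi=0\}$. So the finite measure $|D\Psi|^2dX$ is absolutely continuous with respect to $|\Psi|^2dX$, and \ref{it:ac} follows.
\end{proof}

Applying \ref{it:pyth} to wave functions and to frames, we obtain
\begin{equation}\label{eq:G}
\begin{aligned}
G(\rho)&:=F(\rho)-T_W(\rho)=\inf\Big\{\|D\Psi\|_2^2+\int W|\Psi|^2:\ \Psi\text{ has density }\rho\Big\},\\
G_S(\rho)&:=T_S(\rho)-T_W(\rho)=\inf\big\{N\|Df\|_2^2:\ f\text{ is a frame},\ |f|=u\big\}.
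\end{aligned}
\end{equation}
Hardy's inequality gives $\|W\Psi\|_2\leq C\|\nabla\Psi\|_2$. Consequently,
\begin{equation}\label{eq:coulomb}
\int W|\Psi_n|^2\to\int W|\Psi|^2\qquad\text{if $\Psi_n\to\Psi$ in $L^2$ and $(\Psi_n)$ is bounded in $H^1$.}
\end{equation}

\begin{lemma}\label{lem:compact}
Let Assumption~\ref{ass} hold, and let $\Psi_n$ be wave functions with densities $\rho_n$ and $\sup_n\|D\Psi_n\|_2<\infty$. Along a subsequence, $\Psi_n$ converges in $L^2$ to a wave function $\Psi$ with density $\rho$, and $\|D\Psi\|_2\leq\liminf_n\|D\Psi_n\|_2$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1$ by Lemma~\ref{lem:split}\ref{it:pyth}. The measures $|\Psi_n|^2dX$ are tight, since their marginals converge. By Rellich's theorem, a subsequence converges strongly in $L^2$ and weakly in $H^1$ to a wave function $\Psi$, whose density is $\rho$.

Let $\mathcal H:=L^2(\R^{3(N-1)};E)$, viewed as a real Hilbert space. Passing to a further subsequence, we may assume $\Psi_n(x,\cdot)\to\Psi(x,\cdot)$ in $\mathcal H$ for a.e.\ $x$. Let $\Pi_n(x)$ be the orthogonal projection of $\mathcal H$ onto $\Psi_n(x,\cdot)^\perp$. By Lemma~\ref{lem:split}\ref{it:orth}, $D_1\Psi_n=\Pi_n\nabla_1\Psi_n$. The function $D_1\Psi(x,\cdot)$ vanishes where $u(x)=0$ and is orthogonal to $\Psi(x,\cdot)$. So $\Pi_nD_1\Psi\to D_1\Psi$ in $L^2$ by dominated convergence, and
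\[
\int\langle D_1\Psi_n,D_1\Psi\rangle=\int\langle\nabla_1\Psi_n,\Pi_nD_1\Psi\rangle\longrightarrow\int\langle\nabla_1\Psi,D_1\Psi\rangle=\|D_1\Psi\|_2^2 .
\]
The Cauchy--Schwarz inequality and the symmetry between the particles finish the proof.
\end{proof}

\begin{corollary}\label{cor:lsc}
Under Assumption~\ref{ass}, $\liminf_nG(\rho_n)\geq G(\rho)$ and $\liminf_nG_S(\rho_n)\geq G_S(\rho)$.
\end{corollary}

\begin{proof}
We may assume that the lower limit in question is finite and is a limit. Choose competitors in \eqref{eq:G} that are optimal up to $1/n$. Since $W\geq0$, Lemma~\ref{lem:compact} applies. For $G$ we conclude with \eqref{eq:coulomb}. For $G_S$ we use the lemma with one particle and $2N$ internal states, and note that an $L^2$-limit of frames satisfies $\cG=I/N$.
\end{proof}

\subsection{Lipschitz correlation factors}

We call a bounded, Lipschitz, antisymmetric map $\Phi:\R^{3N}\to E$ a \emph{factor}. No normalization is required.

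\begin{lemma}\label{lem:smooth}
For every wave function $\Psi$ there are factors $\Phi_k$ such that $U\Phi_k\to\Psi$ and $U\nabla\Phi_k\to D\Psi$ in $L^2$.
\end{lemma}

\begin{proof}
{\sc Step 1.} (Truncation). Let $\Psi^M(X)$ be the projection of $\Psi(X)$ onto the ball of radius $MU(X)$. It is a Lipschitz function of $(\Psi,U)$, hence belongs to $H^1$. Since $\Psi=0$ a.e.\ on $\{U=0\}$, the sets $\{|\Psi|>MU\}$ decrease to a null set, and $\Psi^M\to\Psi$ in $L^2$.

Put $H:=\Psi^M/U$ on $\{U>0\}$ and $H:=0$ elsewhere. Then $H$ is bounded and antisymmetric, and $UH=\Psi^M$. Let
\[
Y^M:=\nabla(UH)-H\otimes\nabla U\in L^2 .
\]
On $\{|\Psi|\leq MU\}$ we have $Y^M=D\Psi$ a.e. On the complement $\Psi^M=MU\Psi/|\Psi|$, and the chain rule gives $Y^M=(MU/|\Psi|)\,\Pi D\Psi$, where $\Pi$ is the projection of $E$ onto $\Psi(X)^\perp$. Thus $|Y^M|\leq|D\Psi|$, and $Y^M\to D\Psi$ in $L^2$.

{\sc Step 2.} (Mollification). Fix $M$ and a radial mollifier $\eta\in C_c^\infty(\R^{3N})$. Then $H_\eps:=H*\eta_\eps$ is a factor and $UH_\eps\to UH$ in $L^2$. By the definition of $Y^M$,
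\[
U\nabla H_\eps-Y^M*\eta_\eps=\int\frac{U-U(\cdot-\eps Z)}{\eps}\,H(\cdot-\eps Z)\otimes\nabla\eta(Z)\,dZ+(H\otimes\nabla U)*\eta_\eps .
\]
For fixed $Z$, the difference quotient has $L^2$-norm at most $|Z|\,\|\nabla U\|_2$ and converges in $L^2$ to $Z\cdot\nabla U$. The translates of $H$ are uniformly bounded and converge to $H$ locally in measure. Hence the integral converges in $L^2$ to
\[
H\otimes\int(Z\cdot\nabla U)\,\nabla\eta(Z)\,dZ=-H\otimes\nabla U .
\]
This cancels the limit of the last term, so $U\nabla H_\eps\to Y^M$ in $L^2$. A diagonal choice of $M$ and $\eps$ gives the claim.
\end{proof}

\section{Shadows of wave functions and their bias}

In this section Assumption~\ref{ass} holds and $\Psi$ is a fixed wave function with density $\rho$. For a bounded function $\Phi$ on $\R^{3N}$ with symmetric modulus, set
\[
\beta_n[\Phi](x):=\Big(\int|\Phi(x,X')|^2\,\mu_n^{\otimes(N-1)}(dX')\Big)^{1/2}.
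\]
The density of $U_n\Phi$ is $\beta_n[\Phi]^2\rho_n$. So $\beta_n[\Phi]-1$ measures the violation of the constraint, and we call it the \emph{bias}. If $\Phi$ is a factor, then $\beta_n[\Phi]$ is bounded and Lipschitz.

\begin{definition}
For bounded antisymmetric $\Phi_n\in H^1_{\rm loc}(\R^{3N};E)$, we write $\Phi_n\Rightarrow\Psi$ if
\[
U_n\Phi_n\to\Psi\quad\text{and}\quad U_n\nabla\Phi_n\to D\Psi\qquad\text{in }L^2 .
\]
\end{definition}

This convergence makes the bias small together with its gradient.

\begin{lemma}\label{lem:bias}
If $\Phi_n$ are factors with $\Phi_n\Rightarrow\Psi$, then $\beta_n:=\beta_n[\Phi_n]$ satisfies
\[
\int\big(|\beta_n-1|^2+|\nabla\beta_n|^2\big)\,d\mu_n\to0 .
\]
\end{lemma}

\begin{proof}
Regard $\psi_n:=U_n\Phi_n$, $Y_n:=U_n\nabla_1\Phi_n$, $\Psi$ and $D_1\Psi$ as functions of $x$ with values in the space $\mathcal H$ from the proof of Lemma~\ref{lem:compact}. Then $\|\psi_n\|_{\mathcal H}=u_n\beta_n$ and $\|\Psi\|_{\mathcal H}=u$, so
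\[
\|u_n(\beta_n-1)\|_2\leq\|\psi_n-\Psi\|_2+\|u-u_n\|_2\to0 .
\]
Let $e_n:=\psi_n/\|\psi_n\|_{\mathcal H}$, with $e_n:=0$ where $\psi_n=0$. Differentiating $\beta_n^2$ gives $u_n\nabla\beta_n=\langle e_n,Y_n\rangle_{\mathcal H}$ a.e. Therefore
\[
\|u_n\nabla\beta_n\|_2\leq\|Y_n-D_1\Psi\|_2+\big\|\langle e_n,D_1\Psi\rangle_{\mathcal H}\big\|_2 .
\]
The first term tends to zero. Every subsequence has a further subsequence along which $e_n\to\Psi/u$ a.e.\ on $\{u>0\}$, and $D_1\Psi$ vanishes off this set. By Lemma~\ref{lem:split}\ref{it:orth} and dominated convergence, the second term tends to zero as well.
\end{proof}

\begin{proposition}\label{prop:shadow}
There are factors $\Phi_n$ with $\Phi_n\Rightarrow\Psi$ and $\beta_n[\Phi_n]\leq1$.
\end{proposition}

\begin{proof}
{\sc Step 1.} (Transfer). For a fixed factor $\Phi$, we have $U_n\Phi\to U\Phi$ and $U_n\nabla\Phi\to U\nabla\Phi$ in $L^2$. Running through the sequence of Lemma~\ref{lem:smooth} slowly enough, we obtain factors $\Phi_n^0\Rightarrow\Psi$. Let $\beta_n:=\beta_n[\Phi_n^0]$.

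{\sc Step 2.} (Damping). Define
\[
g_n:=\frac1{\max\{1,\beta_n\}},\qquad\Gamma_n(X):=\prod_ig_n(x_i),\qquad\Phi_n:=\Gamma_n\Phi_n^0 .
\]
Then $\Phi_n$ is a factor. Since $0\leq g_n\leq1$, we have $\beta_n[\Phi_n]\leq g_n\beta_n\leq1$.

{\sc Step 3.} (Convergence). We have $1-g_n\leq|\beta_n-1|$, and $\mu_n\to\mu$ in total variation. So Lemma~\ref{lem:bias} gives $\int(1-g_n)^2d\mu\to0$. As $1-\Gamma_n\leq\sum_i(1-g_n(x_i))$, it follows that $\int(1-\Gamma_n)^2|\Psi|^2\to0$. By Lemma~\ref{lem:split}\ref{it:ac}, also $\int(1-\Gamma_n)^2|D\Psi|^2\to0$. Hence $\Gamma_nU_n\Phi_n^0\to\Psi$ and $\Gamma_nU_n\nabla\Phi_n^0\to D\Psi$ in $L^2$. The remaining part of $U_n\nabla\Phi_n$ satisfies
\[
\int U_n^2|\Phi_n^0|^2|\nabla\Gamma_n|^2\leq N\int\beta_n^2|\nabla g_n|^2\,d\mu_n\leq N\int|\nabla\beta_n|^2\,d\mu_n\to0,
\]
again by Lemma~\ref{lem:bias}.
\end{proof}

\section{The repair map}

The shadow of Proposition~\ref{prop:shadow} has density at most $\rho_n$. We now supply the missing part, and then treat the additional constraint for frames.

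\subsection{The reservoir}

The square root of the missing density need not have small energy. It does once we enlarge the deficit by a fraction $\delta$ of the whole density.

\begin{lemma}\label{lem:reservoir}
Let $\rho\in\cR_N$ with $\|\nabla u\|_2\leq K$, let $\beta:\R^3\to[0,1]$ be Lipschitz, and let $\delta\in(0,1)$. Put
\[
\eps:=\int\big(1-\beta^2+|\nabla\beta|^2\big)\,d\mu,\qquad r:=\sqrt{1-(1-\delta)\beta^2}.
\]
There is a bounded, Lipschitz, antisymmetric scalar function $\Theta:\R^{3N}\to\C$ such that
\[
\int|\Theta(x,X')|^2\,\mu^{\otimes(N-1)}(dX')=r(x)^2,\qquad
\int\big(|\Theta|^2+|\nabla\Theta|^2\big)\,d\mu^{\otimes N}\leq C(1+K^2)\Big(\delta+\frac\eps{\delta^2}\Big).
\]
\end{lemma}

\begin{proof}
{\sc Step 1.} (Construction). We have $\delta\leq r^2\leq\delta+(1-\beta^2)$. Thus $r$ is Lipschitz with $|\nabla r|\leq\delta^{-1/2}|\nabla\beta|$, and $M:=\int r^2d\mu$ lies in $[\delta,\delta+\eps]$. Let $p_0$, $p_1$ and $p$ be the densities of the coordinate $x^1$ under $\mu$, $(1-\beta^2)\mu$ and $r^2\mu$. Since $2\|p_0\|_\infty\leq\|p_0'\|_1\leq2\|u\|_2\|\nabla u\|_2$, all three are bounded by $K$. Define
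\[
\tau(s):=\frac1M\int_{-\infty}^sp,\qquad\psi_j(x):=\frac{r(x)}{\sqrt M}\,e^{2\pi ij\tau(x^1)},\quad j=1,\dots,N .
\]
These functions are bounded and Lipschitz. They are orthonormal in $L^2(\mu)$, because
\[
\int\overline{\psi_j}\,\psi_k\,d\mu=\int_0^1e^{2\pi i(k-j)t}\,dt .
\]
Set $\Theta:=\sqrt{M/N!}\,\det(\psi_j(x_i))$. Its marginal is $\frac MN\sum_j|\psi_j|^2=r^2$, and $\int|\Theta|^2d\mu^{\otimes N}=M$.

{\sc Step 2.} (Energy). By orthonormality,
\[
\int|\nabla\Theta|^2\,d\mu^{\otimes N}=M\sum_j\int|\nabla\psi_j|^2\,d\mu=N\int|\nabla r|^2\,d\mu+\frac{4\pi^2}{M^2}\sum_{j=1}^Nj^2\int p^3 .
\]
The first term is at most $N\eps/\delta$. From $p\leq\delta p_0+p_1$, $\int p_0=1$ and $\int p_1\leq\eps$, we get $\int p^3\leq4K^2(\delta^3+\eps)$. Since $M\geq\delta$, the estimate follows.
\end{proof}

\subsection{Repair of the density}

Let $S\subset E$ be the subspace of symmetric tensors. As $q\geq2$, its real dimension is at least four. We write $\mathbb B$ for the unit ball of $S$, and $\mathbb E_a$ for the average over $a\in\mathbb B$ with respect to Lebesgue measure.

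\begin{lemma}\label{lem:glue}
Let $\Phi$ be a factor, and let $\Theta$ be a bounded, Lipschitz, antisymmetric scalar function. Put
\[
R:=\sqrt{|\Phi|^2+|\Theta|^2},\qquad h:=\frac{|\Theta|^2}{R^2},\qquad\Phi^a:=R\,\frac{\Phi+\Theta a}{|\Phi+\Theta a|},
\]
where quotients with zero denominator are set to zero. For a.e.\ $a\in\mathbb B$, the function $\Phi^a$ is antisymmetric, belongs to $H^1_{\rm loc}$, and satisfies $|\Phi^a|=R$ a.e. Moreover, a.e.\ in $\R^{3N}$,
\begin{equation}\label{eq:glue}
|\Phi^a-\Phi|\leq C|\Theta|,\qquad\mathbb E_a|\nabla\Phi^a-\nabla\Phi|^2\leq C\big(|\nabla\Theta|^2+h|\nabla\Phi|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $a$ is a symmetric tensor, $\Theta a$ is antisymmetric, and so is $\Phi^a$. For $(y,\theta)\in E\times\C$ write $R:=(|y|^2+|\theta|^2)^{1/2}$ and $z:=y+\theta a$.

{\sc Step 1.} (An averaged bound). We claim that
\begin{equation}\label{eq:avg}
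\mathbb E_a\,\frac{R^2}{|z|^2}\leq C\qquad\text{for }(y,\theta)\neq0 .
\end{equation}
If $|\theta|\leq|y|/2$, then $|z|\geq|y|/2$ and the claim is clear. Otherwise $R^2\leq5|\theta|^2$ and $|z|\geq|\theta|\,|a+y'|$, where $y'$ is the orthogonal projection of $y/\theta$ onto $S$. The function $|a+y'|^{-2}$ is integrable on $\mathbb B$, uniformly in $y'$, because $S$ has real dimension greater than two.

{\sc Step 2.} (Sobolev regularity). For $t\in[0,1]$ let
\[
\cN_a^t(y,\theta):=\frac{Rz}{\sqrt{|z|^2+t^2R^2}} .
\]
For $t>0$ this map is positively $1$-homogeneous and smooth away from the origin, hence Lipschitz once we set $\cN^t_a(0)=0$. Direct differentiation gives
\begin{equation}\label{eq:jac}
|d\cN_a^t|\leq CR/|z|\qquad\text{on }\{z\neq0\},\text{ uniformly in }t\in[0,1].
\end{equation}
By \eqref{eq:avg} and Fubini's theorem, for a.e.\ $a$ the function $\one_{\{R>0\}}R/|\Phi+\Theta a|$ is in $L^2_{\rm loc}$, where it is understood to be infinite if only the denominator vanishes. In particular $\Phi+\Theta a\neq0$ a.e.\ on $\{R>0\}$, so that $|\Phi^a|=R$ a.e. For such $a$, \eqref{eq:jac} and dominated convergence show that $\cN_a^t(\Phi,\Theta)\to\Phi^a$ in $H^1_{\rm loc}$ as $t\to0$. The gradient of $\Phi^a$ is given by the chain rule for $\cN_a^0$ on $\{R>0\}$. It vanishes a.e.\ on $\{R=0\}$, as does $\nabla\Phi$.

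{\sc Step 3.} (Estimates). On the cone $\{|\theta|\leq|y|/2\}\setminus\{0\}$, the map $\cN_a^0$ is smooth jointly with $a$, it is $1$-homogeneous, and $\cN_a^0(y,0)=y$. By compactness and homogeneity,
\[
|\cN_a^0-y|\leq C|\theta|,\qquad|d_y\cN_a^0-I|\leq C|\theta|/R,\qquad|d_\theta\cN_a^0|\leq C
\]
on this cone, which gives \eqref{eq:glue} there. Outside the cone we have $h\geq1/5$. The first bound then follows from $|\Phi^a-\Phi|\leq2R$, and the second from \eqref{eq:avg} and \eqref{eq:jac}.
\end{proof}

\begin{proposition}\label{prop:repair}
Let $N\geq1$ and $q\geq2$, and let Assumption~\ref{ass} hold. For every wave function $\Psi$ with density $\rho$ there are wave functions $\Psi_n$ with densities $\rho_n$ such that
\[
\Psi_n\to\Psi\quad\text{and}\quad D\Psi_n\to D\Psi\qquad\text{in }L^2 .
\]
\end{proposition}

\begin{proof}
{\sc Step 1.} (Size of the reservoir). Take $\Phi_n$ from Proposition~\ref{prop:shadow} and let $\beta_n:=\beta_n[\Phi_n]\leq1$. By Lemma~\ref{lem:bias},
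\[
\eps_n:=\int\big(1-\beta_n^2+|\nabla\beta_n|^2\big)\,d\mu_n\to0 .
\]
Choose $\delta_n:=\min\{\frac12,\eps_n^{1/3}+\frac1n\}$, so that $\delta_n+\eps_n/\delta_n^2\to0$. Let $\Theta_n$ be given by Lemma~\ref{lem:reservoir} for $\rho_n$, $\beta_n$ and $\delta_n$. Since $\|\nabla u_n\|_2$ is bounded,
\begin{equation}\label{eq:Theta}
\int U_n^2\big(|\Theta_n|^2+|\nabla\Theta_n|^2\big)\to0 .
\end{equation}
The factors $\Phi_n':=\sqrt{1-\delta_n}\,\Phi_n$ satisfy $\Phi_n'\Rightarrow\Psi$ and $\beta_n[\Phi_n']^2+\beta_n[\Theta_n]^2=1$.

{\sc Step 2.} (Adding the reservoir). Let $h_n$ be the function of Lemma~\ref{lem:glue} for the pair $(\Phi_n',\Theta_n)$. Since $h_n|\Phi_n'|^2\leq|\Theta_n|^2$ and $U_n\Phi_n'\to\Psi$, \eqref{eq:Theta} gives $\int h_n|\Psi|^2\to0$. By Lemma~\ref{lem:split}\ref{it:ac} and the convergence $U_n\nabla\Phi_n'\to D\Psi$, we deduce that
\[
\int h_nU_n^2|\nabla\Phi_n'|^2\to0 .
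\]
Now multiply the second estimate in \eqref{eq:glue} by $U_n^2$ and integrate. We can choose $a_n\in\mathbb B$, outside the exceptional null set, such that $\hat\Phi_n:=(\Phi_n')^{a_n}$ satisfies
\[
\int U_n^2\big(|\hat\Phi_n-\Phi_n'|^2+|\nabla\hat\Phi_n-\nabla\Phi_n'|^2\big)\to0 .
\]
Thus $\hat\Phi_n\Rightarrow\Psi$. Moreover $|\hat\Phi_n|^2=|\Phi_n'|^2+|\Theta_n|^2$ a.e., so $\beta_n[\hat\Phi_n]=1$ a.e.

{\sc Step 3.} (Conclusion). Put $\Psi_n:=U_n\hat\Phi_n$. As $\hat\Phi_n$ is bounded, both terms in
\[
\nabla\Psi_n=U_n\nabla\hat\Phi_n+\hat\Phi_n\otimes\nabla U_n
\]
are in $L^2$. So $\Psi_n$ is a wave function with density $\rho_n$, and $D\Psi_n=U_n\nabla\hat\Phi_n$.
\end{proof}

\subsection{Repair of orthonormality}

Applied to a frame, Proposition~\ref{prop:repair} gives orbitals with the right density which are only almost orthonormal. The obstruction to correcting them is the following.

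\begin{definition}
An orthogonal projection $P$ of $\C^N$ \emph{splits} a frame $f$ if $|Pf|\,|(I-P)f|=0$ a.e., that is, if $Pf=\one_\Omega f$ a.e.\ for some Borel set $\Omega$. The frame is \emph{irreducible} if only $0$ and $I$ split it.
\end{definition}

\begin{lemma}\label{lem:gram}
Let $f$ be an irreducible frame. Let $f_n\in H^1(\R^3;\C^{N\times2})$ satisfy $\|f_n\|_2=1$, and suppose that $f_n\to f$ and $Df_n\to Df$ in $L^2$. For large $n$ there are frames $\tilde f_n$ with $|\tilde f_n|=|f_n|$ and $D\tilde f_n\to Df$ in $L^2$.
\end{lemma}

\begin{proof}
{\sc Step 1.} (Surjectivity). View $\C^{N\times2}$ as a real Euclidean space, and let $\mathfrak a$ be the space of its skew-symmetric real-linear maps. For $A\in C_c^\infty(\R^3;\mathfrak a)$, the matrix
\[
L(A):=\frac d{dt}\Big|_{t=0}\cG(e^{tA}f)
\]
is Hermitian and traceless. We claim that $L$ is onto the traceless Hermitian matrices. If not, there is a traceless Hermitian $\Lambda\neq0$ with
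\[
0=\operatorname{tr}\big(\Lambda L(A)\big)=2\int\langle\Lambda f,Af\rangle\qquad\text{for all }A .
\]
For $y\neq0$ we have $\mathfrak a\,y=y^\perp$. Hence $\Lambda f(x)$ is a real multiple of $f(x)$ for a.e.\ $x$, so both columns of $f(x)$ lie in a single eigenspace of $\Lambda$. Now $\Lambda$ has at least two eigenspaces, and the projection onto any one of them splits $f$. This contradicts irreducibility.

{\sc Step 2.} (Correction). Choose $A_1,\dots,A_k$, $k=N^2-1$, whose images under $L$ form a basis. For $t\in\R^k$ let $O_t:=\exp(\sum_jt_jA_j)$. The maps $t\mapsto\cG(O_tf_n)$ take values in the $k$-dimensional affine space of Hermitian matrices of trace one. They converge in $C^1$ on bounded sets to $t\mapsto\cG(O_tf)$, which equals $I/N$ at $t=0$ and has an invertible differential $L_0$ there. For large $n$, the map
\[
t\mapsto t-L_0^{-1}\big(\cG(O_tf_n)-I/N\big)
\]
is therefore a contraction of a small ball around the origin, and its fixed point $t_n$ tends to zero. Then $\tilde f_n:=O_{t_n}f_n$ is a frame with $|\tilde f_n|=|f_n|$. Since $O_{t_n}\to I$ and $\nabla O_{t_n}\to0$ uniformly,
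\[
D\tilde f_n=O_{t_n}Df_n+(\nabla O_{t_n})f_n\to Df\qquad\text{in }L^2 .\qedhere
\]
\end{proof}

To reach irreducible frames we use the theorem of Lazarev and Lieb \cite{LL13}: given finitely many $g_j\in L^1([0,1];\C)$, there is a real $\vartheta\in C^\infty([0,1])$ with $\int_0^1g_je^{i\vartheta}=0$ for all $j$. Apply it to the push-forwards of the functions $\overline{\phi_j}\cdot\phi_l$ under $x\mapsto\frac12+\frac1\pi\arctan x^1$. For any orthonormal orbitals, we obtain a real Lipschitz function $\theta$ on $\R^3$ such that
\begin{equation}\label{eq:LL}
\phi_1,\dots,\phi_N,\ e^{i\theta}\phi_1,\dots,e^{i\theta}\phi_N\quad\text{are orthonormal.}
\end{equation}

\begin{lemma}\label{lem:connect}
Every frame $f$ is the $H^1$-limit of irreducible frames with modulus $|f|$.
\end{lemma}

\begin{proof}
{\sc Step 1.} (Blocks). Suppose $Pf=\one_\Omega f$ and $P'f=\one_{\Omega'}f$. Then $PP'f=\one_{\Omega\cap\Omega'}f$. Multiplying by $Nf^*$ and integrating gives
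\[
PP'=N\int_{\Omega\cap\Omega'}ff^*=P'P .
\]
So the projections that split $f$ form a finite Boolean algebra. Denote its atoms by $P_1,\dots,P_k$, where $k=k(f)\leq N$. The corresponding sets $\Omega_1,\dots,\Omega_k$ are disjoint up to $\mu$-null sets, where $\mu=|f|^2dx$. The frame is irreducible exactly when $k=1$. By induction on $k$, it suffices to approximate a frame with $k\geq2$ by frames with the same modulus and fewer atoms.

{\sc Step 2.} (Mixing two blocks). Multiplying $f$ by a constant unitary matrix, we may assume that all $P_j$ are diagonal, that $\phi_1$ belongs to the first block, and that $\phi_2$ belongs to the second. Then $|\phi_1|\,|\phi_2|=0$ a.e. With $\theta$ as in \eqref{eq:LL}, define $f^t$ by replacing these two orbitals with
\[
\phi_1^t:=\cos t\,\phi_1+\sin t\,e^{i\theta}\phi_2,\qquad\phi_2^t:=\cos t\,\phi_2+\sin t\,e^{i\theta}\phi_1 .
\]
Then $|f^t|=|f|$, the function $f^t$ is a frame by \eqref{eq:LL}, and $f^t\to f$ in $H^1$ as $t\to0$.

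{\sc Step 3.} (The number of atoms drops). Suppose that $k(f^t)\geq k$ along a sequence $t\downarrow0$. Merging atoms, we find $k$ nonzero, mutually orthogonal projections $P_j^t$ that split $f^t$, with sets $\Omega_j^t$. Along a subsequence they converge to $k$ nonzero, mutually orthogonal projections. These split $f$, because the condition $\int|Pf|\,|(I-P)f|=0$ passes to the limit. So they are the atoms of $f$, and after relabeling $P_1^t\to P_1$.

For small $t$, the rank of $P_1^t$ thus equals the rank $N_1$ of $P_1$. Taking moduli in $P_1^tf^t\to P_1f$ also shows that $\mu(\Omega_1\setminus\Omega_1^t)\to0$. On $\Omega_1\cap\Omega_1^t$ we have $f^t=P_1^tf^t$. Hence the restrictions of the rows of $f^t$ to this set span a space of dimension at most $N_1$.

On $\Omega_1$, however, these rows include nonzero multiples of the $N_1$ orbitals of the first block and of $e^{i\theta}\phi_1$. These $N_1+1$ functions do not depend on $t$, and they are orthonormal in $L^2(\Omega_1;\C^2)$ by \eqref{eq:LL}. Their Gram matrix over $\Omega_1\cap\Omega_1^t$ tends to the identity, so their restrictions are linearly independent for small $t$. This is a contradiction.
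\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We return to $N\geq2$ electrons.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:lsc}, only the upper bounds in \ref{it:main-G} remain to be shown.

{\sc Step 1.} (The Levy--Lieb functional). Let $\Psi$ be a wave function with density $\rho$, and take $\Psi_n$ from Proposition~\ref{prop:repair} with $q=2$. This sequence is bounded in $H^1$ by Lemma~\ref{lem:split}\ref{it:pyth}. Hence \eqref{eq:G} and \eqref{eq:coulomb} give
\[
\limsup_nG(\rho_n)\leq\lim_n\Big(\|D\Psi_n\|_2^2+\int W|\Psi_n|^2\Big)=\|D\Psi\|_2^2+\int W|\Psi|^2 .
\]
Taking the infimum over $\Psi$ yields $\limsup_nG(\rho_n)\leq G(\rho)$.

{\sc Step 2.} (The Kohn--Sham kinetic energy). Let $f$ be an irreducible frame with $|f|=u$. Apply Proposition~\ref{prop:repair} to one particle with $2N$ internal states and to the densities $\rho_n/N$. Then apply Lemma~\ref{lem:gram}. We obtain frames $\tilde f_n$ with $|\tilde f_n|=u_n$ and $D\tilde f_n\to Df$, so that
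\[
\limsup_nG_S(\rho_n)\leq N\|Df\|_2^2=N\|\nabla f\|_2^2-T_W(\rho).
\]
By Lemma~\ref{lem:connect}, the infimum of the right-hand side over irreducible frames is $G_S(\rho)$. This proves \ref{it:main-G}.

{\sc Step 3.} (The exchange-correlation energy). By the Cauchy--Schwarz and Hardy inequalities,
\[
\sup_x\int\frac{\rho(y)}{|x-y|}\,dy\leq2\sqrt{NT_W(\rho)} .
\]
Consequently,
\[
|J(\rho_n)-J(\rho)|\leq\sqrt N\,\Big(\sqrt{T_W(\rho_n)}+\sqrt{T_W(\rho)}\Big)\,\|\rho_n-\rho\|_1\to0 .
\]
Since $\Exc=G-G_S-J$, part \ref{it:main-xc} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For \ref{it:cor-jump}, weak convergence in $H^1$ gives
\[
T_W(\rho_n)-T_W(\rho)=\|\nabla\sqrt{\rho_n}-\nabla\sqrt\rho\|_2^2+o(1),
\]
and the formula follows from Theorem~\ref{thm:main}\ref{it:main-G}. Since $\mathcal F\geq T_W$, either of the two conditions in the second statement implies Assumption~\ref{ass}. The formula then shows that they are equivalent.

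For \ref{it:cor-approx}, the set of densities in question is compact in $L^1$ by Rellich's theorem and lower semicontinuity, and $\Exc$ is continuous on it. The maps $\rho\mapsto\int\varphi\rho$ separate its points, so the Stone--Weierstrass theorem applies.

For \ref{it:cor-basis}, convergence of orbitals in $H^1$ implies Assumption~\ref{ass} for their densities. So the energy is continuous on orthonormal $N$-tuples in $H^1$, and its minimum in $\mathcal X_k$ is attained. By the Gram--Schmidt process, the orthonormal $N$-tuples in $\bigcup_k\mathcal X_k$ are dense among all orthonormal $N$-tuples. The minima thus decrease to the unrestricted infimum. By the definitions of $T_S$ and $\Exc$, this infimum equals $\inf_{\rho\in\cR_N}\big(F(\rho)+\int V\rho\big)$, which is the ground state energy.
\end{proof}

\section{Convergence in $L^1$ alone is not sufficient}

A thin wall of zero density lets the correlation factor jump at no cost. Building such a wall inside the bulk changes the density very little in $L^1$, but it makes $T_W$ diverge. This is the mechanism that Assumption~\ref{ass} excludes.

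\begin{example}\label{ex:wall}
Let $N=2$, let $\gamma$ be the standard Gaussian density on $\R^3$, and put $\rho^\lambda(x):=2\lambda^3\gamma(\lambda x)$. Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Define $\rho_n:=c_n\chi(n|x^1|)^2\rho^\lambda\in\cR_2$, where $c_n$ normalizes the mass. Then $\rho_n\to\rho^\lambda$ in every $L^p$, $1\leq p<\infty$. For $\lambda$ large, however,
\[
\limsup_n\Exc(\rho_n)<\Exc(\rho^\lambda).
\]
\end{example}

To verify this, note that $G_S=0$ for $N=2$, since both orbitals can have the same spatial part. Also $J(\rho_n)\to J(\rho^\lambda)$ by dominated convergence. So it suffices to consider $G$. Let
\[
I_0:=\iint\frac{\gamma(x)\gamma(y)}{|x-y|}\,dx\,dy,\qquad I_1:=2\iint_{\{x^1y^1<0\}}\frac{\gamma(x)\gamma(y)}{|x-y|}\,dx\,dy .
\]
The difference $I_0-I_1$ is the Coulomb quadratic form of the function $\operatorname{sgn}(x^1)\gamma(x)$, and is therefore positive.

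By scaling, $G(\rho^\lambda)/\lambda$ is the infimum of $\lambda\|D\Psi\|_2^2+\int W|\Psi|^2$ over wave functions with density $2\gamma$. Suppose that these values stay bounded along a sequence $\lambda\to\infty$. By Lemma~\ref{lem:compact}, near-minimizers converge along a subsequence to some $\Psi$ with $D\Psi=0$. As $U$ is smooth and positive, $\Psi/U$ is then a constant unit vector. So \eqref{eq:coulomb} gives $\liminf_{\lambda\to\infty}G(\rho^\lambda)/\lambda\geq I_0$, and we can fix $\lambda$ with $G(\rho^\lambda)>\lambda I_1$.

Let $\xi$ be the normalized singlet spin state, and consider
\[
\Psi_n(x,y):=\sqrt2\,\one_{\{x^1y^1<0\}}\,u_n(x)u_n(y)\,\xi .
\]
Since $u_n$ is even in $x^1$ and vanishes near $\{x^1=0\}$, this is a wave function with density $\rho_n$ and $D\Psi_n=0$. Its Coulomb energy tends to $\lambda I_1$. Hence $\limsup_nG(\rho_n)\leq\lambda I_1<G(\rho^\lambda)$, as claimed.

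A wall can also be present in the limit density at finite energy. Removing it then has a cost which tends to zero, by Theorem~\ref{thm:main}, but which may do so very slowly.

\begin{example}\label{ex:holder}
Let $N=4$ and $\alpha\in(\frac12,1)$, and write $x=(s,x')\in\R\times\R^2$. For $\eps\in[0,1]$ put $\rho_\eps:=4u_\eps^2$, where
\[
u_\eps(x):=c_\eps\,(|s|^\alpha+\eps)\,e^{-|s|/2-|x'|^2/4},\qquad\|u_\eps\|_2=1 .
\]
With constants $c,C>0$ depending on $\alpha$,
\[
\|u_\eps-u_0\|_{H^1}\leq C\eps,\qquad G_S(\rho_0)=0,\qquad G_S(\rho_\eps)\geq c\,\eps^{2-1/\alpha}.
\]
The exponent tends to zero as $\alpha\downarrow\frac12$. Thus neither $T_S-T_W$ nor $T_S$ is locally H\"older continuous in $\sqrt\rho\in H^1$, for any exponent.
\end{example}

The first bound is immediate, and it also gives $|T_W(\rho_\eps)-T_W(\rho_0)|\leq C\eps$. The four orbitals $\sqrt2\,\one_{\{\pm s>0\}}u_0$, each taken with both spin directions, belong to $H^1$ because $\alpha>\frac12$. They are orthonormal, and their kinetic energy is $T_W(\rho_0)$. So $G_S(\rho_0)=0$.

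For the lower bound, let $m$ be the density of $s$ under $\mu_\eps:=u_\eps^2dx$. Since $m$ is even, Muckenhoupt's criterion \cite{Muc72} bounds its Poincar\'e constant by
\[
4\sup_{t>0}\ \int_t^\infty m\ \int_0^t\frac1m .
\]
We have $\int_0^11/m\leq C\eps^{1/\alpha-2}$. For $t\geq1$ we also have $\int_t^\infty m\leq Ct^{2\alpha}e^{-t}$ and $\int_1^t1/m\leq Ct^{-2\alpha}e^t$. The measure $\mu_\eps$ is the product of $m(s)\,ds$ with a Gaussian. By tensorization, its Poincar\'e constant is at most $C\eps^{1/\alpha-2}$.

Now let $\phi_1,\dots,\phi_4$ be orthonormal orbitals with density $\rho_\eps$. The functions $\omega_j:=\phi_j/u_\eps$ are orthonormal in $L^2(\mu_\eps;\C^2)$. The constants form a two-dimensional subspace of this space, so Bessel's inequality gives $\sum_j|\int\omega_j\,d\mu_\eps|^2\leq2$. By Lemma~\ref{lem:split}\ref{it:pyth} and the Poincar\'e inequality,
\[
\sum_j\int|\nabla\phi_j|^2-T_W(\rho_\eps)=\sum_j\int|\nabla\omega_j|^2\,d\mu_\eps\geq c\,\eps^{2-1/\alpha}\sum_j\Big(1-\Big|\int\omega_j\,d\mu_\eps\Big|^2\Big)\geq2c\,\eps^{2-1/\alpha}.
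\]
Taking the infimum over the orbitals proves the claim.

\end{document}
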